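\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\la}{\lambda}
\newcommand{\toi}{\to_{\mathrm i}}
\newcommand{\tru}{\mathsf{T}}
\newcommand{\fls}{\mathsf{F}}
\newcommand{\lst}[1]{\langle #1\rangle}
\newcommand{\isub}[2]{\{#1{\leftarrow}#2\}}
\newcommand{\nm}[1]{\mathsf{#1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\FF}{\mathbb{F}}

\title{Beta Reduction Outruns Machines, by a Square Root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Accattoli and Dal Lago proved that the number of leftmost-outermost
$\beta$-steps is polynomially related to machine time. How much work can a
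$\beta$-step hide when the strategy is arbitrary? We first show that reduction
under abstractions is an algorithmic resource. A fixed $\la$-term multiplies
$n\times n$ Boolean matrices in $14n^2+O(n)$ innermost steps, and a fixed term
decides the satisfiability of CNF formulas with $m$ variables in $2^{2m/3}$
steps, up to a polynomial factor. We then bound this phenomenon. Every
derivation of $n$ steps from $t$ to $u$, whatever its strategy and however large
its intermediate terms, has a certificate that a random access machine checks in
time $O(|t|+(n+|u|)^{3/2})$. The two results meet: the exponent $3/2$ is optimal
for checking under the nondeterministic strong exponential time hypothesis, and
no evaluator has a smaller one under the deterministic hypothesis. Finally,
without any hypothesis, we exhibit an on-line problem that a fixed term solves
in a linear number of steps, while every random access machine needs
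$\Omega(N\log N/(\log\log N)^2)$ time on $N$ input bits. The speed-ups all come
from one construction, which tabulates a branching program on exponentially many
inputs with a number of steps linear in the size of the program.
\end{abstract}

\section{Introduction}

A cost model is useful to the extent that it says something about machines. For
the $\la$-calculus the obvious candidate is the number of $\beta$-steps, and the
customary test is the weak form of Slot and van Emde Boas' thesis~\cite{SvEB84},
according to which sensible models agree on time up to a polynomial. Accattoli
and Dal Lago~\cite{ADL14} showed that the leftmost-outermost (LO) strategy
passes this test. Later work treated other strategies and lowered the
polynomial~\cite{Acc16}. There are now abstract machines for strong
call-by-value~\cite{ACSC21} and strong call-by-need~\cite{BCD22} whose cost is
linear both in the number of steps and in the size of the initial term.

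These results suggest that, for a fixed program, a $\beta$-step is worth about
one machine instruction. The only discrepancy usually considered is that the
calculus may be \emph{slower} than a machine, because it has no
assignment~\cite{Pip97}. Each of the results, however, is about one strategy,
and the $\la$-calculus does not come with a strategy. For the calculus itself,
the question is:
\begin{center}
\emph{How much machine time can $n$ $\beta$-steps be worth,\\ when the steps may be chosen freely?}
\end{center}
This paper gives evidence from both sides that the answer is $n^{3/2}$.

On one side, the calculus can be \emph{faster} than the algorithms that machines
are believed to admit. It multiplies Boolean matrices in a number of steps
linear in the size of the input, and it decides CNF satisfiability in
$2^{2m/3}$ steps up to a polynomial factor. The strong exponential time
hypothesis (SETH) is therefore false when time is counted in $\beta$-steps. No
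exotic strategy is needed, since the gain already appears with innermost
reduction, that is, with applicative order.

On the other side, the gain has a limit. Any derivation of $n$ steps to a small
result can be described by $O(n)$ machine words, and a random access machine
(RAM) can replay this description in time $O(n^{3/2})$ after reading the initial
term. Applied to our satisfiability algorithm, the replay takes time
$(2^{2m/3})^{3/2}=2^m$, which is the cost of exhaustive search. So neither
exponent can be improved unless the nondeterministic version of SETH fails.

\emph{On the Scope of the Results.} Three points should be kept in mind.
\begin{enumerate}
\item \emph{Steps Are Ordinary Steps.} We work in the pure calculus, and a step
contracts exactly one redex. Our speed-ups are thus unrelated to the
non-elementary cost of L\'evy's parallel steps~\cite{AM98}.
\item \emph{We Compare Problems.} It is well known that, on a given term, one
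strategy can be exponentially shorter than another~\cite{Asp17}. This says
nothing about a problem, for which one may write a different term. Here a
$\la$-term is compared with every algorithm for the same problem.
\item \emph{What Is Not Proved.} The upper bound is about \emph{checking} a
derivation from a certificate. We do not give a deterministic evaluator with
exponent $3/2$. Optimality of the exponent rests on a hypothesis. The separation
that we prove outright is on-line, and its gap is nearly logarithmic rather than
polynomial.
\end{enumerate}

\emph{Related Work.} Our tables are a relative of the method of the Four
Russians~\cite{ADKF70}, in which a machine tabulates a function on inputs of
logarithmic length. Their succinctness is that of non-linear straight-line tree
grammars~\cite{LM06}. Splitting the variables of a formula into three groups
comes from Williams~\cite{Wil05}. Tracing a result back to the part of a term
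that produced it is a classical idea~\cite{Wad76,BKV00}, of which we need a
quantitative form. The RAM lower bound of Sect.~\ref{s:streams} is an amortised
variant of Larsen's bound for dynamic polynomial evaluation~\cite{Lar12}, and
its method is his; what is new there is that the $\la$-calculus is not subject
to it. To our knowledge, the speed-ups, the replay bound and the resulting
separations have not appeared before.

The next section explains where the extra work is hidden, and why it is not easy
to bound.

\section{Why Can a Step Be Worth So Much?}

The proof in~\cite{ADL14} rests on the \emph{subterm property}: the
implementation of LO reduction only ever copies pieces of the initial term. A
general derivation can also copy something that it has computed. If what it has
computed is an abstraction, the copies can then be specialised in different
ways.

Let $D=\la x_1\ldots x_n.U$ be a normal form in which no $x_i$ is applied to
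anything, and let $\vec y$ and $\vec z$ be two sequences of $n$ variables or
Booleans. The term
\[
\la x_1\ldots x_n.\la p.\;p\;(D\,\vec y)\;(D\,\vec z)
\]
normalises in $2n$ steps. The result has the same shape as $D$ and contains two
different instances of $U$. After $n$ rounds, and about $2n^2$ steps, we have a
binary tree with $2^n$ leaves, each carrying the effect of its own sequence of
$n$ substitutions. Walking down to one leaf takes $O(n)$ steps, yet the leaf
reflects $n^2$ elementary operations. After $n$ such walks we have spent
$O(n^2)$ steps and collected $n^3$ operations. This is the exponent $3/2$.

The example also shows why an upper bound is not immediate. The leaves can be
pairwise different, so sharing equal subterms does not make the tree small.
Worse can happen: applying $\la f x.f(fx)$ repeatedly to $\la x.yxx$ reaches, in
$O(n)$ steps, a term of size at least $2^{2^n}$ and depth at least $2^n$. A
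checker can store neither the terms of a derivation nor, in general, the
positions of its redexes. We shall see that it needs only a fragment of linear
size of each term. Updating that fragment once per step would still take
quadratic time, and a further idea is needed to reach $n^{3/2}$.

\section{The Calculus}

Terms are given by $t,u::=x\mid\la x.t\mid tu$. We write $|t|$ for the number of
nodes of $t$, $t\isub xu$ for substitution, and $t\to^n u$ for a derivation of
$n$ $\beta$-steps. Machines are RAMs with words of logarithmic size. They receive
terms as trees in which every bound variable points to its binder.

\emph{Innermost Steps.} A step is \textbf{innermost}, written $\toi$, if its
redex contains no other redex. Distinct innermost redexes are disjoint, so they
commute and each remains innermost when the other is contracted. Hence, if one
innermost derivation of $t$ reaches a normal form in $n$ steps, all of them do.

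\emph{Data.} The Booleans are $\tru:=\la xy.x$ and $\fls:=\la xy.y$. Lists are
\[
\lst{t_1,\ldots,t_n}:=\la e\,c.\;c\,t_1\,(c\,t_2\,(\cdots(c\,t_n\,e)\cdots)).
\]
Note that the argument for the empty list comes first. If $e$, $c$ and the $t_i$
are normal, then $\lst{t_1,\ldots,t_n}\,e\,c$ makes two innermost steps and then
evaluates $c\,t_n\,e$, then $c\,t_{n-1}$ applied to the result, and so on. We
call this a \emph{fold}. A binary word $w$ is represented by the list $\lst w$
of its bits.

\emph{Fixed Programs.} Some of our algorithms are best presented as families of
terms. The following standard fact turns such a family into a single program.

\begin{lemma}[Unquoting]\label{l:quote}
Suppose that on input $w$ a multitape Turing machine writes a closed term $t_w$,
in prefix notation and with variable names in binary, in time $f(w)\ge|w|$. Then
there is a closed term $P$ such that $P\lst w$ reduces to $t_w$ in $O(f(w))$
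steps, for every $w$.
\end{lemma}

\begin{proof}
Turing machines are simulated with a constant number of steps per
transition~\cite{DLA17}; several tapes are represented in the same way as one. A
second pass, using a stack, turns the output into a syntax tree in a linear
number of steps. To this tree we apply an interpreter in the style
of~\cite{Mog92}, whose environment $\eta$ is a binary trie indexed by names:
\[
\begin{array}{l}
E\,(\nm{var}\;x)\,\eta\to^*\eta(x),\qquad
E\,(\nm{app}\;t\;u)\,\eta\to^*(E\,t\,\eta)(E\,u\,\eta),\\[2pt]
E\,(\nm{lam}\;x\;t)\,\eta\to^*\la y.\,E\,t\,(\eta[x\mapsto y]).
\end{array}
\]
We reduce $\eta[x\mapsto y]$ to an explicit trie before going on. An application
then costs $O(1)$ steps, and the other two cases cost a number of steps linear
in the length of the name $x$.
\end{proof}

\section{The Proof, in Outline}\label{s:outline}

We first say what it means to simulate $\beta$-reduction with a given exponent.

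\begin{definition}
Let $\alpha\ge1$.
\begin{enumerate}
\item A \textbf{checker} is an algorithm that receives terms $t$ and $u$ and a
certificate, and accepts only if $t\to^*u$. It has exponent $\alpha$ if,
whenever $t\to^nu$, it accepts some certificate in time
$O((|t|+|u|+n)^\alpha)$.
\item An \textbf{innermost evaluator} of exponent $\alpha$ is a deterministic
algorithm that, whenever $t\toi^nb$ with $b\in\{\tru,\fls\}$, computes $b$ from
$t$ in time $O((|t|+n)^\alpha)$.
\end{enumerate}
\end{definition}

An evaluator may work in any way it likes, and need not perform the innermost
steps. An evaluator whose time is bounded in terms of the \emph{shortest}
derivation is in particular an innermost evaluator, so lower bounds for the
latter apply to the former.

The argument has two halves, proved in Sect.~\ref{s:sat} and
Sect.~\ref{s:replay}.

\begin{theorem}[Speed-Up]\label{t:sat}
For every CNF formula $\varphi$ with $m$ variables and $\kappa\ge1$ clauses there
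is a closed term $t_\varphi$ of size $O(\kappa\,2^{2m/3})$ that normalises in
$O(\kappa\,2^{2m/3})$ innermost steps, to $\tru$ if $\varphi$ is satisfiable and
to $\fls$ otherwise. A Turing machine writes $t_\varphi$ in time
$2^{2m/3}\poly(|\varphi|)$.
\end{theorem}

\begin{theorem}[Replay]\label{t:replay}
There is a checker that, whenever $t\to^nu$, accepts a certificate of $O(n+|u|)$
words in time $O(|t|+(n+|u|)^{3/2})$.
\end{theorem}

SETH~\cite{IP01} states that for every $\varepsilon>0$ there is $k$ such that
satisfiability of $k$-CNF formulas with $m$ variables is not decidable in time
$O(2^{(1-\varepsilon)m})$. Its nondeterministic version NSETH~\cite{CGI16} states
the same for nondeterministic algorithms recognising the unsatisfiable formulas.
Optimality follows by putting the two halves together.

\begin{corollary}[Optimality]\label{c:opt}
\leavevmode
\begin{enumerate}
\item If some checker has exponent less than $3/2$, then NSETH is false.
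\item If some innermost evaluator has exponent less than $3/2$, then SETH is
false.
\item If a term decides CNF satisfiability in $2^{\delta m}\poly(|\varphi|)$
steps, under any choice of redexes and with $\delta<2/3$, then NSETH is false.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first point, build $t_\varphi$, guess a certificate for
$t_\varphi\to^*\fls$, and run the checker. By confluence this recognises exactly
the unsatisfiable formulas. With exponent $\alpha$ it takes time
$2^{2\alpha m/3}\poly(|\varphi|)$, and $2\alpha/3<1$. For the second point, run
the evaluator on $t_\varphi$ instead. For the third, let $P$ be the term, and
apply Theorem~\ref{t:replay} to the derivation of $\fls$ from $P\lst\varphi$.
This recognises unsatisfiable formulas in nondeterministic time
$2^{3\delta m/2}\poly(|\varphi|)$.
\end{proof}

\section{Tables}\label{s:tables}

We now make the example of the second section precise.

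\begin{definition}[Branching Program]
A \textbf{branching program} of width $W$ and length $L$ consists of maps
$\pi_{j,b}:\{1,\ldots,W\}\to\{1,\ldots,W\}$ for $1\le j\le L$ and
$b\in\{\tru,\fls\}$, of labels $a_1,\ldots,a_W\in\{\tru,\fls\}$, and of start
states $s_1,\ldots,s_r$. Its \textbf{output} on $b_1\ldots b_L$ is the list whose
$h$-th entry is the label of the state
$\pi_{L,b_L}(\cdots\pi_{1,b_1}(s_h)\cdots)$.
\end{definition}

Running the program directly takes $rL$ operations for each input. Introduce one
variable $x_i$ for each state, and call these variables \emph{registers}. Write
$\vec x$ for $x_1\ldots x_W$ and $\vec x^{\,j,b}$ for
$x_{\pi_{j,b}(1)}\ldots x_{\pi_{j,b}(W)}$. Define
\[
D_0:=\la\vec x.\lst{x_{s_1},\ldots,x_{s_r}},\qquad
G_j:=\la f.\la\vec x.\la p.\;p\;(f\,\vec x^{\,j,\tru})\;(f\,\vec x^{\,j,\fls}),
\]
\[
\nm{Tab}:=G_L\,(\cdots(G_1\,D_0)\cdots)\;a_1\ldots a_W .
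\]

\begin{lemma}[Tabulation]\label{l:tab}
The term $\nm{Tab}$ has size $O(LW+r)$ and reaches a normal form $\Delta$ in
$L(2W+1)+W$ innermost steps. For every input, $\Delta\;b_L\ldots b_1$ reduces in
$3L$ innermost steps to the output of the program on $b_1\ldots b_L$.
\end{lemma}

\begin{proof}
Let $U_0:=\lst{x_{s_1},\ldots,x_{s_r}}$ and
\[
U_j:=\la p.\;p\;\bigl(U_{j-1}\isub{\vec x}{\vec x^{\,j,\tru}}\bigr)\;
\bigl(U_{j-1}\isub{\vec x}{\vec x^{\,j,\fls}}\bigr),
\qquad D_j:=\la\vec x.U_j,
\]
with simultaneous substitutions. By induction, $U_j$ is normal and no register is
applied to an argument in it. Substituting variables or Booleans for registers
therefore creates no redex. It follows that $G_jD_{j-1}\toi^{2W+1}D_j$: one step
substitutes for $f$, and each of the two calls takes $W$ steps. A further $W$
steps give $\Delta=U_L\isub{\vec x}{\vec a}$.

We have $U_j\,b\toi^3U_{j-1}\isub{\vec x}{\vec x^{\,j,b}}$, and the same holds
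after substituting variables or Booleans for the registers. By induction on $j$,
the term $U_j\,b_j\ldots b_1$ reduces in $3j$ innermost steps to the list whose
$h$-th entry is the register of the state
$\pi_{j,b_j}(\cdots\pi_{1,b_1}(s_h)\cdots)$. Take $j=L$ and substitute the
labels.
\end{proof}

\section{The Speed-Up Theorem, via Tables}\label{s:sat}

\begin{proof}[Proof of Theorem~\ref{t:sat}]
Add at most two variables so that $3$ divides $m$, and split the variables into
three groups of equal size. Let $\alpha$, $\beta$, $\gamma$ range over the
$M:=2^{m/3}$ assignments to the first, second and third group. We let $\alpha$
index the start states, $\beta$ the positions in the input, and $\gamma$ the
inputs.

The states of the program are the pairs $(\alpha,\sigma)$ with
$\sigma\in\{\nm{ok},\nm{bad},\nm{won}\}$. The start states are the
$(\alpha,\nm{ok})$, and the label is $\tru$ exactly when $\sigma=\nm{won}$. The
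positions are the pairs $(\beta,i)$ with $1\le i\le\kappa$, in lexicographic
order. So $W=3M$, $r=M$ and $L=\kappa M$. At position $(\beta,i)$, on reading
$b$, the program keeps $\alpha$ and changes $\sigma$ in two stages:
\begin{enumerate}
\item if $b=\fls$ and neither $\alpha$ nor $\beta$ satisfies clause $i$, then
$\nm{ok}$ becomes $\nm{bad}$;
\item then, if $i=\kappa$, $\nm{ok}$ becomes $\nm{won}$ and $\nm{bad}$ becomes
$\nm{ok}$.
\end{enumerate}
Let $b^\gamma$ be the input whose bit at $(\beta,i)$ tells whether $\gamma$
satisfies clause $i$. Unless it has already won, the run from
$(\alpha,\nm{ok})$ enters the block of $\beta$ in the state $\nm{ok}$. It leaves
the block in the state $\nm{won}$ if $(\alpha,\beta,\gamma)$ satisfies all the
clauses, and in the state $\nm{ok}$ otherwise. Hence $\varphi$ is satisfiable if
and only if the output on some $b^\gamma$ contains $\tru$.

Number the assignments $\gamma$ from $1$ to $M$, and put
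\[
Q_\gamma:=z\;b^\gamma_L\ldots b^\gamma_1\;\fls\;(\la b\,y.\,b\,\tru\,y),\qquad
t_\varphi:=\bigl(\la z.\;Q_1\,\tru\,(Q_2\,\tru\,(\cdots(Q_M\,\tru\,\fls)\cdots))\bigr)\;\nm{Tab}.
\]
The size is $O(LW+ML)=O(\kappa M^2)$. The abstraction on the left is normal, so
innermost reduction first normalises $\nm{Tab}$, in $O(LW)$ steps, and then
substitutes it for $z$. By Lemma~\ref{l:tab}, each $Q_\gamma$ takes $3L$ steps to
obtain the output on $b^\gamma$. It then takes $O(M)$ steps to fold the output
into its disjunction. The outer disjunction takes $2M$ steps. The total is
$O(\kappa M^2)$. Finally, a Turing machine can write $t_\varphi$ by running
through counters for $\alpha$, $\beta$, $\gamma$ and $i$, spending
$\poly(|\varphi|)$ time on each symbol.
\end{proof}

Lemma~\ref{l:quote} now gives a single program.

\begin{corollary}\label{c:sat}
There is a closed term that decides CNF satisfiability in
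$2^{2m/3}\poly(|\varphi|)$ steps.
\end{corollary}

\section{Matrix Products, or Building Tables with a Fixed Term}\label{s:matrix}

Lemma~\ref{l:quote} costs a logarithmic factor for variable names, and its
derivation is not innermost. When the wiring of the table is regular, both
defects can be avoided. Represent a Boolean matrix as the list of its columns,
each of which is a list of Booleans. Consider the following normal terms:
\[
\begin{array}{lcl@{\qquad}lcl}
\nm{Nil}&:=&\la e\,c.\,e & \nm{I}&:=&\la t.\,t\\
\nm{H}&:=&\la l\,e\,c.\,l\,e\,c &
\nm{Grow}&:=&\la a\,h\,l\,x.\;h\,(\la e\,c.\,l\,(c\,x\,e)\,c)\\
\nm{K}&:=&\la f\,g\,p.\,p\,f\,g &
\nm{Wire}&:=&\la a\,k\,f\,g\,x.\;k\,(f\,(a\,\tru\,x))\,(g\,x)\\
\nm{Init}&:=&\la a\,d.\,d\,\fls &
\nm{Level}&:=&\la a\,d.\;a\;\nm K\;\nm{Wire}\;d\;d\\
\nm{Push}&:=&\la b\,k\,t.\,k\,(t\,b) &
\nm{tab}(A)&:=&A\,\bigl(A\,(A\;\nm H\;\nm{Grow}\;\nm{Nil})\;\nm{Level}\bigr)\;\nm{Init}
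\end{array}
\]
\[
\nm{Mul}:=\la A\,B.\;B\;\nm{Nil}\;\bigl(\la v\,y\,e\,c.\;c\;(v\;\nm I\;\nm{Push}\;\nm{tab}(A))\;(y\,e\,c)\bigr).
\]

\begin{theorem}[Matrix Product]\label{t:mul}
If $A$ and $B$ are $n\times n$ Boolean matrices, then $\nm{Mul}\;A\;B$ normalises
to their Boolean product in $14n^2+O(n)$ innermost steps.
\end{theorem}

\begin{proof}
The first step substitutes $A$, after which all the redexes inside the function
lie in $\nm{tab}(A)$. This subterm is normalised before $B$ is substituted. We
follow the folds in order, writing $\vec x$ for $x_1\ldots x_n$.
\begin{enumerate}
\item \emph{Registers.} Let
$H_i:=\la l\,x_1\ldots x_i\,e\,c.\;l\,(c\,x_1(\cdots(c\,x_i\,e)\cdots))\,c$, so
that $H_0=\nm H$. For every normal $a$ we have
$\nm{Grow}\;a\;H_i\toi^5H_{i+1}$. Moreover
$H_n\,\nm{Nil}\toi^3D_0:=\la\vec x.\lst{x_1,\ldots,x_n}$. This stage takes $O(n)$
steps.

\item \emph{Wiring.} For a column $a=\lst{a_1,\ldots,a_n}$, let $x_i^a$ be $\tru$
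if $a_i=\tru$, and $x_i$ otherwise. Then $a_i\,\tru\,x_i\toi^2x_i^a$. By induction
on the length of the list, with six steps for each entry,
\[
a\;\nm K\;\nm{Wire}\;\toi^{6n+2}\;\la f\,g\,\vec x\,p.\;p\,(f\,x_1^a\ldots x_n^a)\,(g\,x_1\ldots x_n).
\]
Let $D=\la\vec x.U$ be normal, with no register applied to an argument. Then
\[
\nm{Level}\;a\;D\;\toi^{8n+6}\;\la\vec x\,p.\;p\;\bigl(U\isub{\vec x}{\vec x^{\,a}}\bigr)\;U,
\]
and the result has the same two properties. Folding $\nm{Level}$ over $A$,
starting from $D_0$, thus takes $8n^2+O(n)$ steps and gives a term
$\la\vec x.V$. By induction on the number of columns,
$V\,v_1\ldots v_n$ reduces in $3n$ steps to a list. Its $i$-th entry is $\tru$ if
$A_{ij}=v_j=\tru$ for some $j$, and is $x_i$ otherwise.

\item \emph{Initialisation.} The fold of $\nm{Init}$ applies $\la\vec x.V$ to $n$
copies of $\fls$ in $O(n)$ steps. Call the result $\Delta$. Then
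$\Delta\,v_1\ldots v_n\toi^{3n}Av$ for every vector $v$.

\item \emph{Queries.} Now $B$ is substituted and folded. For each of its columns
$v$ we have $v\;\nm I\;\nm{Push}\toi^{3n+2}\la t.\,t\,v_1\ldots v_n$. Applying
this to $\Delta$ gives $Av$ in $3n+1$ steps, and $O(1)$ more steps add $Av$ to
the list of results. This stage takes $6n^2+O(n)$ steps.\qedhere
\end{enumerate}
\end{proof}

The table $\Delta$ does not depend on $B$. So $n$ vectors presented one at a time
are also multiplied by $A$ in $O(n^2)$ steps overall. On machines, the on-line
matrix-vector conjecture~\cite{HKNS15} asserts that this task needs time
$n^{3-o(1)}$. The ratio of the exponents is again $3/2$.

\section{The Replay Theorem, via Partial Terms}\label{s:replay}

The proof has two parts. We first show that a derivation can be described by a
script of linear length, acting on small fragments of its terms. We then show
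how to execute scripts quickly.

A \textbf{partial term} is a term that may contain an additional leaf $\bot$. We
write $p\sqsubseteq t$, and call $p$ a \textbf{prefix} of $t$, if $p$ is obtained
from $t$ by replacing some subterms with $\bot$. Abstractions and applications
are \emph{inner} nodes, and $\|p\|$ is their number. Note that
$|p|\le2\|p\|+1$.

\begin{definition}[Pattern, Move]
A \textbf{pattern} for a partial term $s$ has one of three forms, and describes a
prefix of $s$:
\begin{enumerate}
\item $\nm{drop}$ describes $\bot$;
\item $\nm{take}$ names the root of $s$ and describes the whole of $s$;
\item $\nm{copy}$ names the root of $s$ and is followed by a pattern for each
child of the root. It describes the root placed above the prefixes described by
these patterns.
\end{enumerate}
A \textbf{move} on $p$ names the application and the abstraction of a redex
$(\la x.r)s$ of $p$, and the root of $s$. If $s$ is a leaf, the result of the
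move is the ordinary reduct. Otherwise the move also names distinct occurrences
$o_1,\ldots,o_h$ of $x$ and gives a pattern for $s$ for each of them. A node taken
by one of these patterns must be neither taken nor copied by another. The result
is obtained by replacing the redex with $r$, where each $o_i$ is replaced by the
prefix that its pattern describes and every other occurrence of $x$ by $\bot$.
The \textbf{length} of the move is one plus the total size of its patterns.
\end{definition}

\begin{lemma}[Soundness]\label{l:sound}
If $p\sqsubseteq t$ and a move turns $p$ into $p'$, then $t\to t'$ for some $t'$
with $p'\sqsubseteq t'$.
\end{lemma}

\begin{proof}
The redex of the move is also a redex of $t$. Contract it there. Each occurrence
of $x$ present in $p$ receives the full argument in $t'$, and a prefix of the
argument in $p'$.
\end{proof}

The converse needs an account of duplication. Read backwards, a step adds two
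inner nodes to the relevant fragment, while duplication identifies nodes.

\begin{lemma}[Tracing Back]\label{l:back}
Let $t\to t'$ and $p'\sqsubseteq t'$. Then either $p'\sqsubseteq t$, or there are
$p\sqsubseteq t$, an integer $\mu\ge0$, and a move of length $O(1+\mu)$ from $p$
to $p'$, such that $\|p\|=\|p'\|+2-\mu$.
\end{lemma}

\begin{proof}
Let $(\la x.r)s$ be the contracted redex. If its position is at or below a $\bot$
of $p'$, then $p'\sqsubseteq t$. Suppose it is not. Every node of $t'$ is a copy
of one node of $t$, its \emph{origin}, which lies in the surrounding context, in
$r$, or in $s$. Let $o_1,\ldots,o_h$ be the occurrences of $x$ whose copy of $s$
has its root in $p'$, and let $s_1,\ldots,s_h$ be the prefixes of $s$ that $p'$
has there. Let $p$ consist of the two nodes of the redex, the $o_i$, and the
origins of the nodes of $p'$ other than $\bot$. This set is closed under
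ancestors, so it defines a prefix of $t$. The part of $s$ that it contains is the
union of the $s_i$.

For an inner node $\nu$ of this union, let $c(\nu)\ge1$ be the number of $s_i$
that contain it, and put $\mu:=\sum_\nu(c(\nu)-1)$. The inner nodes of $p'$
outside the $s_i$ have distinct origins, and these origins are outside $s$. So
$\|p\|=\|p'\|+2-\mu$.

If $h=0$ or $s$ is a variable, then the argument is a leaf in $p$, and the
ordinary reduct of $p$ is $p'$. Otherwise, describe $s_i$ from the top down:
\begin{itemize}
\item drop the nodes that are not in $s_i$;
\item take an inner node $\nu$ of $s_i$ if $c(\nu)=1$;
\item copy the other nodes of $s_i$ that are reached.
\end{itemize}
When $c(\nu)=1$, every descendant of $\nu$ that is present in $p$ belongs to
$s_i$, and no other pattern names $\nu$. So this is a legal move, with result
$p'$. The patterns copy inner nodes
$\sum_{c(\nu)\ge2}c(\nu)\le2\mu$ times, and each such copy has at most two
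sub-patterns. Also $h\le\mu+1$, because the root of $s$ lies in every $s_i$. The
length is therefore $O(1+\mu)$.
\end{proof}

A \textbf{script} is a partial term $p_0$ followed by a sequence of moves. The
nodes of $p_0$ are numbered, and nodes created later receive the next unused
numbers. The length of a script is $|p_0|$ plus the lengths of its moves.

\begin{proposition}[Short Scripts]\label{p:script}
If $t\to^nu$, there is a script of length $O(n+|u|)$ that starts from a prefix of
$t$ and ends in $u$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{l:back} from the last step to the first, starting with $u$
itself. We obtain $p_0\sqsubseteq t$ and at most $n$ moves. Summing the equations
of the lemma gives $\|p_0\|+\sum\mu\le\|u\|+2n$, which bounds both $|p_0|$ and the
total length of the moves.
\end{proof}

A move changes only a number of parent--child links proportional to its length,
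since taken subterms are relinked and not traversed. The difficulty lies in the
variables. If $s$ is a variable, all the occurrences of $x$ change binder. If an
abstraction is copied, its occurrences inside the taken subterms must be directed
to the right copy. In both cases a short move can affect almost every leaf. We
therefore postpone these updates and perform them in batches.

\begin{proposition}[Fast Execution]\label{p:exec}
Given a script of length $\ell$, a RAM checks that its moves are legal and
computes the final partial term in time $O(\ell^{3/2})$.
\end{proposition}

\begin{proof}
We store the current partial term as a tree in which each leaf has a
\emph{target}: its binder, a free name, or $\bot$. A move creates a number of
nodes proportional to its length, so there are always $O(\ell)$ nodes. A single
move can be checked and executed in time $O(\ell)$ by traversing the tree.

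Let $B:=\lceil\sqrt\ell\,\rceil$. Split the moves greedily into \emph{phases},
each of which is either one move longer than $B$ or a maximal run of moves of
total length at most $B$. Two consecutive phases have total length greater than
$B$, so there are $O(\sqrt\ell)$ phases. It suffices to execute a phase of the
second kind in time $O(\ell)$.

\emph{Regions.} Read the moves of the phase in advance and \emph{mark} the nodes
that they name. Nodes created during the phase are marked too. This makes $O(B)$
marked nodes. Call \emph{regions} the connected components of unmarked nodes at
the start of the phase. The top node of a region is the root or a child of a
marked node, so there are $O(B)$ regions. A move only changes links that have a
marked endpoint. Hence a region is never cut: it stays in place, is moved, or is
discarded as a whole, and it is never duplicated.

We maintain the \emph{skeleton}, which is the current tree with each region
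contracted to one node. It has size $O(B)$. After each move we traverse it, to
record which marked nodes are still in the tree.

\emph{Targets.} Marked leaves always store their current target. An unmarked leaf
whose target is not a marked abstraction also stores it. That target cannot
change during the phase, because only marked abstractions are contracted or
copied. Every other leaf is kept in one of the linked lists $\Lambda[R,y]$, which
holds the leaves of region $R$ currently bound by the marked abstraction $y$.
The array $\Lambda$ has $O(B^2)$ entries. The regions, the skeleton and the array
are built in time $O(\ell+B^2)=O(\ell)$.

\emph{Moves.} The legality of a move depends only on marked nodes, their links and
their targets, so it is checked in time $O(B)$. We then update the links, and
update the targets as follows.
\begin{enumerate}
\item \emph{The argument is a leaf with target $y$.} Redirect to $y$ the marked
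leaves bound by $x$. If $y$ is a marked abstraction, append $\Lambda[R,x]$ to
$\Lambda[R,y]$ for every region $R$. This takes time $O(B)$. If it is not, empty
the lists $\Lambda[R,x]$ and store $y$ in each of their leaves. A leaf treated in
this way belongs to no list for the rest of the phase, so all such updates
together take time $O(\ell)$, in addition to $O(B)$ for each move.

\item \emph{The argument is not a leaf.} Redirect to $\bot$, as in the previous
case, the occurrences of $x$ that the move does not name. Then traverse the
skeleton of each subterm placed at an occurrence $o_i$. Suppose that its pattern
copies an abstraction $y$, creating $y'$. Redirect from $y$ to $y'$ the marked
leaves met in the traversal, and move $\Lambda[R,y]$ to $\Lambda[R,y']$ for each
region $R$ met. No other target changes: a leaf of the argument is bound outside
the argument, inside a taken subterm, or by an ancestor that the same pattern
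copies. Each node of the skeleton is met for at most one $i$. So a move of length
$k$ takes time $O(Bk)$.
\end{enumerate}
The lengths of the moves add up to at most $B$, so the moves take time
$O(B^2+\ell)=O(\ell)$. At the end of the phase we go through the lists and store
the target of every leaf, again in time $O(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:replay}]
The certificate is a script. The checker verifies that $p_0\sqsubseteq t$,
executes the script, and verifies that the result is $u$. If it accepts, then
Lemma~\ref{l:sound} gives $t\to^*t'$ with $u\sqsubseteq t'$. Since $u$ contains
no $\bot$, we have $t'=u$. Conversely, if $t\to^nu$, then
Propositions~\ref{p:script} and~\ref{p:exec} give the stated bounds.
\end{proof}

\section{An Unconditional Separation, via Streams}\label{s:streams}

Polynomial lower bounds on RAM time are out of reach for problems like the ones
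above, which is why Corollary~\ref{c:opt} uses hypotheses. For on-line problems,
smaller lower bounds can be proved, and they suffice to separate the two models.

Let $\FF$ be the field with $q:=2^k$ elements, represented by the first
irreducible polynomial of degree $k$ over the field with two elements. In
\textbf{on-line evaluation}, the $t$-th request is a pair $(a_t,v_t)\in\FF^2$,
and it must be answered with
\[
y_t:=\sum_{s\le t}a_s\,v_t^{\,t-s}
\]
before the next request is known. In other words, a polynomial $f$, initially
zero, is replaced by $Xf+a_t$ and then evaluated at $v_t$. A request has $2k$
bits.

We represent an input stream by
$[1w]:=\la p_1p_0.\,p_1[w]$ and $[0w]:=\la p_1p_0.\,p_0[w]$. The empty word is
represented by a free variable $z$, which stands for the requests still to come.
Output bits are free variables $o_0$ and $o_1$. A term \emph{displays} the word
$b_1\ldots b_j$ if it has the form $o_{b_1}(\cdots(o_{b_j}\,r)\cdots)$ for some
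$r$. Since $z$ is opaque, what has been displayed cannot depend on later
requests.

\begin{theorem}[Linear in the Calculus]\label{t:stream}
There is a closed term $P$ with the following property. For every $k$ and every
word $w$ encoding $n$ requests, $P\,\lst{1^k}\,o_0\,o_1\,[w]$ reduces in
$O(kn+2^{9k})$ steps to a term that displays $y_1\ldots y_n$.
\end{theorem}

\begin{proof}
For $y\in\FF$ with bits $b_1\ldots b_k$, let
$\nm{out}(y):=\la r.\,o_{b_1}(\cdots(o_{b_k}\,r)\cdots)$. We use $W:=q^3$
registers $x_{u,g,h}$, indexed by $\FF^3$. The \emph{register file} of a
polynomial $f$ assigns $\nm{out}(g\,f(u)+h)$ to $x_{u,g,h}$. Since
\[
g\,(uf(u)+a)+h=(gu)\,f(u)+(ga+h),
\]
the file of $Xf+a$ is a rearrangement of the file of $f$. Let $\vec x^{\,a}$ be
this rearrangement, which has $x_{u,gu,ga+h}$ in position $(u,g,h)$. The answer to
the request $(a,v)$ is in the register $x_{v,v,a}$ of the file of $f$.

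For binary words $e$ of length at most $2k$, define terms $R_e$ with free
variables $d$ and $\vec x$ as follows:
\[
R_e:=\la s.\;s\;R_{e1}\;R_{e0}\quad\text{if }|e|<2k,\qquad
R_e:=\la s.\;x_{v,v,a}\,(d\;\vec x^{\,a}\;s)\quad\text{if $e$ encodes $(a,v)$}.
\]
Let $G:=\la d.\la\vec x.R_\epsilon$, where $\epsilon$ is the empty word. Let
$U_0:=d_0\,\vec x$ for a fresh variable $d_0$. Obtain $U_{j+1}$ from $R_\epsilon$
by replacing each call $d\,\vec x^{\,a}$ with
$U_j\isub{\vec x}{\vec x^{\,a}}$. There are $q^2$ calls, so
$G\,(\la\vec x.U_j)$ reduces to $\la\vec x.U_{j+1}$ in $1+q^2W$ steps.

Let $\Theta$ be Turing's fixed-point combinator, for which
$\Theta t\to^2t(\Theta t)$, and let $\vec\phi_0$ be the file of the zero
polynomial. Put
\[
t_k:=\la o_0\,o_1.\;\Theta\,\bigl(\la d_0.\;
\underbrace{G(\cdots(G}_{W\text{ times}}(\la\vec x.U_0))\cdots)\bigr)\;\vec\phi_0 .
\]
This term has $O(q^8)$ nodes and can be written in time
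$q^8\poly(k)=O(2^{9k})$. By Lemma~\ref{l:quote}, a fixed $P$ reduces
$P\lst{1^k}$ to $t_k$ in $O(2^{9k})$ steps. We pass $o_0$ and $o_1$, and then
reduce under $\la d_0$ for $W(1+q^2W)=O(q^8)$ steps. We reach
$Z\,\vec\phi_0\,[w]$, where $Z:=\Theta(\la d_0.\la\vec x.U_W)$.

Write $U_j[\vec\phi\,]$ for $U_j\isub{d_0}Z\isub{\vec x}{\vec\phi\,}$. Then
$U_0[\vec\phi\,]=Z\vec\phi\to^{W+3}U_W[\vec\phi\,]$. Now let $j\ge1$, let
$\vec\phi$ be the file of $f$, and let $e$ encode the request $(a,v)$. Each input
bit is consumed in three steps, and two more steps release the answer:
\[
U_j[\vec\phi\,]\;[e\,w']\;\to^{6k+2}\;
o_{b_1}(\cdots(o_{b_k}\,(U_{j-1}[\vec\phi'\,]\;[w']))\cdots).
\]
Here $b_1\ldots b_k$ are the bits of the answer, and $\vec\phi'$ is the file of
$Xf+a$. So $n$ requests take at most $(6k+2)n+(W+3)\lceil n/W\rceil$ further
steps.
\end{proof}

The lower bound counts only memory accesses. Computation is free, the initial
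memory is arbitrary, and the algorithm is told $t$ and receives the whole request
at once. Processor registers are treated as memory cells, which adds a constant
number of accesses to each request. The proof follows Larsen~\cite{Lar12} in
combining the epochs of~\cite{FS89} with the cell sampling of~\cite{PTW10}; see
also~\cite{WY16} for amortised bounds of this size. We include it because we need
the amortised form with free preprocessing.

\begin{theorem}[Superlinear on Machines]\label{t:lower}
Fix a constant $C\ge1$ and let $n:=2^{9k}$. Every deterministic algorithm for
on-line evaluation, whose addresses and cells have at most $Ck$ bits, makes
$\Omega(n\,k^2/\log^2k)$ memory accesses on some sequence of $n$ requests.
\end{theorem}

\begin{proof}
Let $k$ be large, and let logarithms be binary. We may assume that the algorithm
never makes more than $nk^2$ accesses. Choose the requests independently and
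uniformly, and choose $t$ uniformly in $(n/2,n]$.

\emph{Epochs.} Let $\Gamma=k^{4j}$, with $1\le j\le J:=\lfloor k/(8\log k)\rfloor$,
so that $\Gamma\le\sqrt q$. The $j$-th \emph{epoch} consists of the
$d:=\Gamma-\Gamma/k^4$ requests $s$ with $\Gamma/k^4\le t-s<\Gamma$. Let $X$ be
the set of cells whose last write before request $t$ occurred in this epoch. Let
$Y$ be the set of cells written after the epoch and before request $t$. The sets
$X$ of different epochs are disjoint. Put $T:=\lfloor k/(16\log k)\rfloor$. We
show that request $t$ accesses at least $T/4$ cells of $X$ in expectation.
Summing over $j$ and $t$ then gives at least $nJT/8$ accesses in expectation,
which proves the theorem.

A given write contributes to $X$ for at most $\Gamma$ values of $t$, and to $Y$
for at most $\Gamma/k^4$ values. So the expected sizes of $X$ and $Y$ are at most
$2k^2\Gamma$ and $2\Gamma/k^2$. By Markov's inequality, with probability at least
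$3/4$ we have
\[
|X|\le16k^2\Gamma\qquad\text{and}\qquad|Y|\le16\Gamma/k^2\le\Gamma/k.\tag{$*$}
\]
Call a point $v\in\FF$ \emph{easy} if the request $(a_t,v)$, made at time $t$,
would access at most $T$ cells of $X$. Call the history \emph{cheap} if $(*)$
holds and at least half of the points are easy. It suffices to show that cheap
histories have probability at most $1/4$. Indeed, with probability at least $1/2$
most points are then not easy, and $v_t$ is uniform and independent of the
history.

\emph{Sampling.} Fix $t$, and fix all the input except for the $d$ coefficients
$\vec a\in\FF^d$ of the epoch. Suppose that $\vec a$ gives a cheap history. Let
$S$ be a random subset of $X$ of size $\Gamma/k$, or all of $X$ if $X$ is smaller.
Say that $S$ \emph{resolves} $v$ if it contains every cell of $X$ accessed by the
request $(a_t,v)$. Since $\Gamma/k\ge2T$, an easy point is resolved with
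probability at least
\[
\Bigl(\frac{\Gamma/(2k)}{16k^2\Gamma}\Bigr)^{T}=(32k^3)^{-T}\ge k^{-4T}\ge q^{-1/4}.
\]
So some $S$ resolves at least $q^{3/4}/2>d$ points, and hence $d$ nonzero ones.

\emph{Counting.} Describe $\vec a$ by such a set of $d$ points, together with the
addresses and contents of the cells of $S\cup Y$ just before request $t$. This
description determines $\vec a$, as follows. The memory before the epoch is
known. Overwrite it with the described cells, and run the request $(a_t,v)$ for
each of the $d$ points. Every cell accessed has its true content, so we obtain
the true answer. That answer is a known quantity plus $v^{\Gamma/k^4}g(v)$, where
$g$ is the polynomial of degree less than $d$ with coefficients $\vec a$. We thus
learn $g$ at $d$ points, and we interpolate.

There are at most $(eq/d)^d$ sets of $d$ points. Since
$|S\cup Y|\le2\Gamma/k\le4d/k$, there are at most
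$(2^{2Ck}+1)^{4d/k}\le2^{(8C+4)d}$ choices for the cells. Among the $q^d$ vectors
$\vec a$, the fraction that give a cheap history is therefore at most
$(e\,2^{8C+4}/d)^d$. This is less than $1/4$ for large $k$, because $d\ge k^4/2$.
\end{proof}

With $n=2^{9k}$ the input has $N=2kn$ bits, and $k=\Theta(\log N)$. The two
theorems then give $O(N)$ $\beta$-steps against
$\Omega(N\log N/(\log\log N)^2)$ machine time.

\section{Summing Up}

The preceding sections combine into the following statement.

\begin{theorem}[The Price of $\beta$-Reduction]
\leavevmode
\begin{enumerate}
\item Arbitrary $\beta$-derivations have a checker of exponent $3/2$. Under
NSETH they have no checker of smaller exponent. Under SETH there is no innermost
evaluator of smaller exponent.
\item Fixed $\la$-terms multiply Boolean matrices in $O(n^2)$ steps and decide
CNF satisfiability in $2^{2m/3}\poly(|\varphi|)$ steps. Under NSETH the constant
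$2/3$ is optimal.
\item Unconditionally, there is a fixed $\la$-term whose on-line behaviour cannot
be reproduced by any RAM with constant amortised overhead per $\beta$-step.
\end{enumerate}
\end{theorem}

\begin{proof}
The first point is Theorem~\ref{t:replay} together with Corollary~\ref{c:opt}.
The second is Theorem~\ref{t:mul} together with Corollaries~\ref{c:sat}
and~\ref{c:opt}. The third follows from Theorems~\ref{t:stream}
and~\ref{t:lower}.
\end{proof}

Theorem~\ref{t:replay} also places every step-bounded class inside an ordinary
one. Suppose that a term decides a language in $f(N)\ge N$ steps on words of
length $N$, with the redexes chosen in any way, even non-computably. Then the
language and its complement are both recognised by nondeterministic RAMs in time
$O(f(N)^{3/2})$.

\section{Discussion}

\paragraph{Leftmost-Outermost vs Arbitrary Steps.}
Until it has displayed its answers, the LO derivation of a stream program
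consists of weak head steps, because there is no abstraction above the output.
For a fixed program, environment machines implement such steps with constant
amortised overhead~\cite{SGM02,ASC14}. Theorem~\ref{t:lower} therefore applies to
the number of LO steps of \emph{every} program for on-line evaluation, and
Theorem~\ref{t:stream} shows that another strategy does asymptotically better.
For estimating machine time this is an argument in favour of the choice made
in~\cite{ADL14}: a quadratic bound on LO steps would say something about matrix
multiplication on machines, whereas a quadratic bound on innermost steps holds
already for the term $\nm{Mul}$.

\paragraph{What Is Being Shared.}
Our derivations never contract two redexes at once. Their economy comes from
contracting a redex \emph{before} the abstraction around it is copied, so that
one step serves exponentially many later instances. Most of those instances are
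never inspected, and Lemma~\ref{l:back} shows that those which are inspected fit
in a fragment of linear size. What remains to be paid is the tracking of
variables through the copies. Proposition~\ref{p:exec} bounds that cost, and the
tables show that the bound is reached unless NSETH fails.

\paragraph{Finding vs Checking.}
A script is written with hindsight, since it records which parts of each argument
will turn out to matter. Proposition~\ref{p:exec} uses this knowledge when it
marks nodes in advance. We do not know whether a deterministic evaluator can
reach the exponent $3/2$, even for innermost reduction. Corollary~\ref{c:opt}
shows that, under SETH, it cannot do better.

\section{Conclusions}

Polynomial invariance leaves the degree of the polynomial open, and one might
have hoped that a better implementation would bring it down to one for the whole
calculus. That hope fails for a reason intrinsic to $\beta$-reduction: by
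normalising under abstractions, a term can build and consult tables that no
machine can afford to store. A linear on-line simulation is impossible outright.
A simulation with exponent below $3/2$ would give an exponentially faster
algorithm for satisfiability. For checking derivations the exponent $3/2$ is
attained, uniformly over all strategies.

The main question left open is whether the same exponent suffices for finding the
result. It would also be useful to know which other problems have tables, since
every speed-up in the $\la$-calculus becomes, through the replay theorem, a
nondeterministic algorithm for the problem and for its complement.

\end{document}
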